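\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\bX{{\mathbf X}}
\def\one{{\mathbf 1}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}

\begin{document}

\title[Least squares in bilinear models]{Continuous invertibility and superconsistency of least squares in bilinear time series models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the asymptotic behavior of the Least Squares Estimator (LSE) in bilinear time series models of arbitrary order. The innovations have a positive density, for instance a Gaussian one, and the parameter lies outside an explicit null set. The LSE is strongly consistent on every compact subset of the invertibility domain, but the usual asymptotic normality fails. The distance from the LSE to an explicit line through the true parameter is almost surely at most $\exp(-\kappa\log^2n)$ for large $n$, which is smaller than any power of $n$. When the innovations have moments of all orders, the LSE is asymptotically normal at rate $\sqrt n$ along this line, so that its limit law has rank one. Under Gaussian innovations no estimator can improve on the order $\log^2 n$ of the exponent. The proofs combine a quantitative form of continuous invertibility with an algebraic study of the residuals.
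\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bilinear models were brought into time series analysis by Granger and Andersen \cite{GA} and Subba Rao \cite{SR}. They add products of past observations and past innovations to an ARMA equation, and in this way they produce bursts of large values. The standard way to fit them is least squares, which is also the Gaussian quasi maximum likelihood method. With Gaussian innovations, the rate of convergence and the limit law of this estimator have remained unknown, even in the first order model. We find both in this paper.\\

Given integers $1\le k\le p$ and $1\le l\le q$, we consider the equation
\begin{equation}\label{model}
X_t=\mu+\sum_{i=1}^pa_iX_{t-i}+\ve_t+\sum_{j=1}^qc_j\ve_{t-j}+\sum_{i=k}^p\sum_{j=l}^qb_{ij}X_{t-i}\ve_{t-j},\qquad t\in\Z,
\end{equation}
where the innovations $\ve_t$ are independent and identically distributed (iid). The general bilinear model is the case $k=l=1$. The other values of $(k,l)$ allow us to include the classical models with a single product,
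\begin{equation}\label{simple}
X_t=\mu+aX_{t-k}+bX_{t-k}\ve_{t-l}+\ve_t.
\end{equation}
We write $\theta_0=(\mu,a,c,b)\in\R^D$ for the true parameter of \eqref{model} and $\theta=(\mu',a',c',b')$ for a candidate. From the observations $X_{1-p},\ldots,X_n$ one computes the residuals by the Stochastic Recurrence Equation (SRE)
\begin{equation}\label{res}
\hat e_t(\theta)=X_t-\mu'-\sum_{i=1}^pa_i'X_{t-i}-\sum_{j=1}^qY_{t,j}(\theta)\hat e_{t-j}(\theta),\qquad Y_{t,j}(\theta)=c_j'+\sum_ib_{ij}'X_{t-i},
\end{equation}
started from $\hat e_t=0$ for $t\le0$. The Least Squares Estimator (LSE) $\hat\theta_n$ is any measurable minimizer of
$$
S_n(\theta)=\sum_{t=1}^n\hat e_t(\theta)^2
$$
over a compact set $\Theta$.\\

Pham and Tran \cite{PT} proved the strong consistency of the LSE in the first order model, see also \cite{GP}. Liu \cite{Liu} obtained its asymptotic normality in \eqref{simple} with $\mu=0$, under the assumption that the derivative of the residual is square integrable. He verified this assumption for bounded innovations, $a=0$ and small $b$. Ling, Peng and Zhu \cite{LPZ} review the problem. They argue that with Gaussian innovations Liu's assumption can be expected only for $b=0$, and they record that a general asymptotic theory of the LSE is missing even for \eqref{simple}. Other methods have been developed instead, such as frequency domain estimation \cite{SS}, conditional least squares \cite{Grahn} and the GARCH-type likelihood of \cite{LPZ}. The limit theorems of \cite{Grahn,LPZ} hold at the rate $\sqrt n$. On the numerical side, Brunner and Hess \cite{BH} reported that the likelihood of a bilinear model may have a narrow spike at the true parameter, and that $t$-statistics may be far from normal.\\

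We show that the expected theorem is false and we give the correct one. Define
\begin{equation}\label{v}
v(\theta)=\Big(-1-\sum_jc_j',\ \Big(-\sum_jb_{ij}'\Big)_{1\le i\le p},\ 0,\ 0\Big)\in\R^D,\qquad v=v(\theta_0).
\end{equation}
Moving the parameter along $v$ amounts to adding a constant to the innovations. For stationary and invertible models, under a minimality condition that holds for almost every $\theta_0$, we prove that almost surely (a.s.)
$$
\dist(\hat\theta_n,\theta_0+\R v)\le\exp(-\kappa\log^2n)\qquad\mbox{for all large }n,
$$
with $\kappa>0$. Thus the moving average and bilinear coefficients are always estimated faster than any power of $n$. So is the whole parameter in \eqref{simple} when $\mu$ is known. If $\theta_0$ is interior to $\Theta$ and the innovations have moments of all orders, then
$$
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N(0,\sigma^2vv^T),\qquad \sigma^2=\E\ve_0^2.
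$$
We also prove that in the Gaussian case parameters at distance $\exp(-C\log^2n)$ cannot be told apart, for a large enough constant $C$.\\

The mechanism is the following. With probability $e^{-CN}$ the process grows geometrically during $N$ steps. At each of these steps the SRE \eqref{res} multiplies the error in the residual by a quantity of the size of $X_t$, so the error is multiplied by $e^{N^2}$ in total. A sample of size $n$ contains many such bursts with $N$ of order $\log n$. The same scaling governs the area under an excursion of a random walk, see \cite{DM}.\\

Two difficulties must be overcome to turn this into a proof. The first is to control the SRE \eqref{res} uniformly in $\theta$, although the derivative of its solution has no moment of positive order. We use the notion of continuous invertibility, introduced by Wintenberger \cite{W} for the EGARCH(1,1) model as a refinement of the approach of \cite{Bou,SM}. His argument passes from a Lyapunov condition at each point to a Lyapunov condition on neighborhoods by continuity, and then to a compact set by a finite covering. We complete it with a tail estimate. This yields a Lipschitz constant $\exp(C\log^2n)$ for the residuals, so that the parameter can be discretized. The second difficulty is to show that every error outside the direction $v$ is amplified, whatever the initial error in the residuals. We do so by viewing the residuals as polynomials in the innovations and following their leading terms.\\

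Section \ref{sec:pre} presents the assumptions. Section \ref{sec:sc} deals with continuous invertibility and strong consistency, and gives a stable version of the LSE that does not require knowledge of the invertibility domain. The rate of convergence and the lower bound are in Section \ref{sec:rate}, and the limit law is in Section \ref{sec:lim}. The technical results are proved in Section \ref{sec:pr}.

\section{Preliminaries}\label{sec:pre}

We denote by $|\cdot|$ the Euclidean norm, by $\|\cdot\|$ the operator norm and by $\|\cdot\|_\Theta$ the supremum of either over $\theta\in\Theta$. The positive constants $C$ and $\kappa$ may change from line to line. ``Eventually'' means a.s. for all large $n$. We put $b_{ij}=0$ if $i<k$ or $j<l$, for every parameter. The Lyapunov exponent of a stationary ergodic sequence of matrices with $\E\log^+\|M_0\|<\infty$ is
$$
\lim_{r\to\infty}r^{-1}\E\log\|M_r\cdots M_1\|=\inf_{r\ge1}r^{-1}\E\log\|M_r\cdots M_1\|.
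$$

\subsection{The general bilinear model}

Our assumption on the innovations is
\begin{description}
\item[(IN)] The $\ve_t$ are iid and centered, with finite variance $\sigma^2$. They have a density $f$ that is bounded away from zero on every bounded interval.
\end{description}
Let $\cF_t=\sigma(\ve_s,\,s\le t)$. Let $B_t(\theta)$ be the $p\times p$ companion matrix with first row $(a_i'+\sum_jb_{ij}'\ve_{t-j})_{1\le i\le p}$, and let $B_t=B_t(\theta_0)$. We assume
\begin{description}
\item[(ST)] The Lyapunov exponent of $(B_t)$ is negative.
\end{description}
By Theorem 1.1 of \cite{BP}, the equation \eqref{model} then has a unique stationary solution,
\begin{equation}\label{series}
X_t=\sum_{j\ge0}X_{t,j},\qquad X_{t,j}=(B_t\cdots B_{t-j+1})_{11}\Big(\mu+\ve_{t-j}+\sum_ic_i\ve_{t-j-i}\Big).
\end{equation}
The term $X_{t,j}$ is a function of $\ve_{t-j-q},\ldots,\ve_t$. There are $s,\varrho\in(0,1)$ such that
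\begin{equation}\label{mom}
\E|X_{t,j}|^s\le C\varrho^j,\qquad j\ge0.
\end{equation}
Indeed, take $r\ge q$ with $\E\log\|B_r\cdots B_1\|<0$. Then $\E\|B_r\cdots B_1\|^{3s}<1$ for small $s>0$. Cut the product in \eqref{series} into blocks of length $r$. The even blocks are independent, and so are the odd ones. H\"older's inequality applied to these two families and to the remaining factor gives \eqref{mom}. In particular $\E|X_0|^s<\infty$.\\

As for ARMA models, we exclude common factors. Define the polynomials
\begin{align*}
a(z)&=1-\sum_ia_iz^i,& b^{(\nu)}(z)&=\sum_{i-j=\nu}b_{ij}z^i\quad(\nu\in\Z),\\
c(z)&=1+\sum_jc_jz^j,& b_i(z)&=\sum_jb_{ij}z^j\quad(1\le i\le p).
\end{align*}
The minimality condition is
\begin{description}
\item[(MIN)] $b_{kl}\ne0$. The polynomials $a$, $b^{(\nu)}$, $\nu\in\Z$, have no common complex root, and one of them has degree $p$. The polynomials $c,b_1,\ldots,b_p$ have no common complex root, and one of them has degree $q$.
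\end{description}
The conditions on the degrees say that the orders $p$ and $q$ are exact. When the other coordinates are fixed, a common root exists for only finitely many values of $b_{kl}$. Hence {\bf (MIN)} holds for Lebesgue almost every $\theta_0$. In the model \eqref{simple} it holds whenever $b\ne0$. Note that $v\ne0$ under {\bf (MIN)}, because $1$ is not a common root of $c,b_1,\ldots,b_p$.

\subsection{Invertible models}

Let $A_t(\theta)$ be the $q\times q$ companion matrix with first row $(-Y_{t,j}(\theta))_{1\le j\le q}$, and let $\Phi_{t,s}=A_t\cdots A_{s+1}$, with $\Phi_{t,t}$ the identity. The invertibility domain is
$$
\cI=\{\theta\in\R^D:\mbox{ the Lyapunov exponent of }(A_t(\theta))\mbox{ is negative}\}.
$$
For $q=1$ this is the logarithmic condition $\E\log|Y_{0,1}(\theta)|<0$, see \cite{PT,Q}. For example, let $X_t=bX_{t-1}\ve_{t-1}+\ve_t$ with Gaussian innovations and $|b|\sigma\le0.6$. Then $\E X_0^2=\sigma^2(1+2b^2\sigma^2)/(1-b^2\sigma^2)$, and Jensen's inequality shows that {\bf (ST)} holds and that $\theta_0\in\cI$.\\

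Let $W_t=(1,(X_{t-i})_i,(\ve_{t-j})_j,(X_{t-i}\ve_{t-j})_{i\ge k,j\ge l})\in\R^D$. Comparing \eqref{model} with \eqref{res}, we see that the error $d_t(\theta)=\hat e_t(\theta)-\ve_t$ is $\cF_{t-1}$-measurable for $t\ge1$ and solves
\begin{equation}\label{err}
d_t=-\sum_{j=1}^qY_{t,j}(\theta)d_{t-j}-\delta\cdot W_t,\qquad t\ge1,
\end{equation}
with $\delta=\theta-\theta_0$. It will be useful to regard $\theta$ and $\delta$ in \eqref{err} as unrelated variables. Since $v(\theta)\cdot W_t=-1-\sum_jY_{t,j}(\theta)$,
\begin{equation}\label{const}
\mbox{the constant sequence }d_t=1\mbox{ solves \eqref{err} for }\delta=v(\theta).
\end{equation}

\section{Strong consistency on continuously invertible domains}\label{sec:sc}

\subsection{Continuous invertibility with a tail estimate}

The next lemma is the continuity argument in the proof of Theorem 2 of \cite{W}. We state it for $M_t=A_t$ or $M_t=B_t$.

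\begin{lem}\label{lem:cont}
Assume {\bf (IN)} and {\bf (ST)}. If the Lyapunov exponent of $(M_t(\theta))$ is negative, there are a closed ball $V$ of positive radius centered at $\theta$, an integer $r$ and $K>0$ such that $\E\max\{\log\|M_r\cdots M_1\|_V,-K\}<0$.
\end{lem}
\begin{proof}
Choose $r$ with $\E\log\|M_r(\theta)\cdots M_1(\theta)\|<0$. By monotone convergence the mean is still negative after truncation at a low enough level $-K$. Now let the radius of $V$ decrease to $0$. We conclude by continuity and dominated convergence, as $\E\log^+\|M_0\|_V<\infty$.
\end{proof}

In particular $\cI$ is open. Let $\cK$ be the class of nonnegative stationary sequences $(U_t)$ such that, for some $C,\kappa>0$,
$$
\P(U_0>e^x)\le Ce^{-\kappa\sqrt x},\qquad x\ge0.
$$
This class contains the sequences with a finite moment of some positive order. It is stable under shifts, sums and products. It is also stable under $U_t\mapsto\sum_{j\ge0}e^{-\gamma j}U_{t-j}$ for $\gamma>0$, because $\sum_j\P(U_0>e^{x+\gamma j/2})\le Ce^{-\kappa\sqrt x}$. By the Borel--Cantelli lemma, every $(U_t)\in\cK$ satisfies
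\begin{equation}\label{max}
\max_{1\le t\le n}U_t\le\exp(C\log^2n)\ \mbox{ eventually},\qquad \sum_{t\ge1}e^{-\gamma t}U_t<\infty\ \mbox{ a.s.}
\end{equation}

\begin{Prop}\label{pr:ci}
Assume {\bf (IN)} and {\bf (ST)}. For every compact set $\Theta\subset\cI$ there is $\gamma>0$ such that the sequence $T_t=\sup_{m\ge0}e^{\gamma m}\|\Phi_{t,t-m}\|_\Theta$ belongs to $\cK$.
\end{Prop}

We prove this in Section \ref{sec:pr1}. It follows that the series
$$
e_t(\theta)=\sum_{j\ge0}(\Phi_{t,t-j}(\theta))_{11}\Big(X_{t-j}-\mu'-\sum_ia_i'X_{t-j-i}\Big)
$$
converges uniformly on $\Theta$. Its sum is continuous in $\theta$ and is the unique stationary solution of \eqref{res}, so $e_t(\theta_0)=\ve_t$ if $\theta_0\in\Theta$. The residual $\hat e_t$ is the partial sum over $j<t$. Therefore
\begin{equation}\label{ci}
\|\hat e_t-e_t\|_\Theta\le\Xi\,T_te^{-\gamma t},\qquad t\ge1,
\end{equation}
for a finite random variable $\Xi$. Thus the model is continuously invertible on $\Theta$ in the sense of \cite{W}.

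The same series bounds $\|\hat e_t\|_\Theta$ by a sequence in $\cK$. Differentiating \eqref{res} gives $\nabla\hat e_t=-\sum_{j<t}(\Phi_{t,t-j})_{11}\hat W_{t-j}$, where $\hat W$ is $W$ with $\hat e$ in place of $\ve$. The stability properties of $\cK$ then provide $(\Lambda_t)\in\cK$ such that
\begin{equation}\label{lip}
\|\hat e_t\|_\Theta+\|\nabla\hat e_t\|_\Theta\le\Lambda_t,\qquad t\ge1.
\end{equation}
Finally, if $\theta_0\in\cI$, then \eqref{max} and \eqref{ci} show that a.s.
\begin{equation}\label{S0}
\sum_{t\ge1}|d_t(\theta_0)|<\infty,\qquad S_n(\theta_0)=\sum_{t=1}^n\ve_t^2+O(1).
\end{equation}

\subsection{Strong consistency of the LSE}

Let $Z_t=(X_t,\ldots,X_{t-p+1},\ve_t,\ldots,\ve_{t-q+1})$ be the state at time $t$. If we fix the value $z\in\R^{p+q}$ of $Z_0$, then \eqref{model} defines each $X_t$, $t\ge1$, as a polynomial in the indeterminates $\ve_1,\ldots,\ve_t$. We call a polynomial affine if its degree is at most one. The following algebraic lemma is proved in Section \ref{sec:pr2}.

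\begin{lem}\label{lem:rel}
Under {\bf (MIN)} there is $t_1>p+q$ such that the following holds for every $z$ and every $t\ge t_1$. If $\alpha_0,\ldots,\alpha_p$ are affine polynomials and $\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}$ is the zero polynomial, then $\alpha_0=\cdots=\alpha_p=0$.
\end{lem}

\begin{Theo}\label{th:sc}
Assume {\bf (IN)}, {\bf (ST)} and {\bf (MIN)}. Let $\Theta$ be a compact subset of $\cI$ that contains $\theta_0$. Then $\hat\theta_n\to\theta_0$ a.s.
\end{Theo}
\begin{proof}
Let $\theta\in\Theta$ and $\delta=\theta-\theta_0\ne0$. The stationary sequence $e_t(\theta)-\ve_t$ is predictable and solves \eqref{err}. If it vanished a.s., we would have $\delta\cdot W_{t_1}=0$ a.s. The innovations $\ve_1,\ve_2,\ldots$ have a density and are independent of $Z_0$, so $\delta\cdot W_{t_1}$ would be the zero polynomial for some $z$. Lemma \ref{lem:rel} would give $\delta=0$. Hence
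$$
\E e_0(\theta)^2=\sigma^2+\E(e_0(\theta)-\ve_0)^2\in(\sigma^2,\infty].
$$
By continuity and monotone convergence, $\theta$ has a neighborhood $O$ in $\Theta$ such that $\E\inf_Oe_0^2>\sigma^2$. By \eqref{max} and \eqref{ci}, $S_n^{1/2}-(\sum_{t\le n}e_t^2)^{1/2}$ is a.s. bounded, uniformly in $n$ and on $\Theta$. The ergodic theorem gives $\liminf n^{-1}\inf_OS_n>\sigma^2$ a.s., whereas $n^{-1}S_n(\theta_0)\to\sigma^2$ by \eqref{S0}. The complement in $\Theta$ of any open neighborhood of $\theta_0$ is covered by finitely many sets $O$. Eventually it contains no minimizer of $S_n$.
\end{proof}

\subsection{The stable LSE}

The domain $\cI$ depends on the unknown law of the observations. Following \cite{W}, see also \cite{BGKW}, we may replace it by an empirical constraint. Fix an integer $r\ge1$, a number $\epsilon>0$ and any compact set $\Theta\ni\theta_0$. Put
$$
\psi_t(\theta)=\max\{\log\|\Phi_{t,t-r}(\theta)\|,-r\},\qquad \Theta_n^S=\Big\{\theta\in\Theta:\ \frac1n\sum_{t=r}^n\psi_t(\theta)\le-\epsilon\Big\}.
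$$
The stable LSE $\hat\theta_n^S$ is a minimizer of $S_n$ over $\Theta_n^S$.

\begin{Cor}\label{cor:stable}
Assume {\bf (IN)}, {\bf (ST)}, {\bf (MIN)} and $\E\psi_0(\theta_0)<-\epsilon$. Then $\Theta'=\{\theta\in\Theta:\E\psi_0(\theta)\le-\epsilon/2\}$ is a compact subset of $\cI$ and a neighborhood of $\theta_0$ in $\Theta$. Eventually $\hat\theta_n^S$ minimizes $S_n$ over $\Theta'$.
\end{Cor}
\begin{proof}
The function $\psi_0$ is continuous and $\E\|\psi_0\|_\Theta<\infty$. So $\E\psi_0$ is continuous, which gives the first assertion, and the ergodic theorem holds uniformly on $\Theta$. Hence there is a neighborhood $O$ of $\theta_0$ in $\Theta$ such that $O\subset\Theta_n^S\subset\Theta'$ eventually. By Theorem \ref{th:sc} the minimum of $S_n$ over $\Theta'$ is eventually attained in $O$.
\end{proof}

If $\theta_0\in\cI$, the subadditive ergodic theorem shows that $r^{-1}\E\psi_0(\theta_0)$ has a negative limit as $r\to\infty$. The condition of Corollary \ref{cor:stable} therefore holds for all large $r$. Under this condition, Theorems \ref{th:sc}, \ref{th:rate} and \ref{th:lim} apply to $\hat\theta_n^S$ without the assumption $\Theta\subset\cI$.

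\section{Superconsistency of the LSE}\label{sec:rate}

\subsection{Amplification of the errors}

The following proposition is the main step of the paper. We prove it in Section \ref{sec:pr3}.

\begin{Prop}\label{pr:amp}
Assume {\bf (IN)}, {\bf (ST)} and {\bf (MIN)}. There are a closed ball $V$ of positive radius centered at $\theta_0$, a compact set $G\subset\R^{p+q}$ with $\P(Z_0\in G)>0$, and constants $C_1,N_0$ with the following property. Let $\theta\in V$, $\delta\in\R^D$ and $z\in G$. Start the model from $Z_0=z$, and let $(d_t)$ solve \eqref{err} from arbitrary real values $d_0,\ldots,d_{1-q}$. Then
$$
\P\Big(\max_{0\le t\le N}|d_t|\ge e^{N^2}\dist(\delta,\R v(\theta))\Big)\ge e^{-C_1N},\qquad N\ge N_0.
$$
\end{Prop}

A first consequence is that, under {\bf (IN)}, the moment assumption of the classical theory never holds. If $\theta_0\in\cI$, the stationary derivative of the residual at $\theta_0$ is $\dot e_t=-\sum_{j\ge0}(\Phi_{t,t-j}(\theta_0))_{11}W_{t-j}$.

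\begin{Cor}\label{cor:inf}
Assume {\bf (IN)}, {\bf (ST)}, {\bf (MIN)} and $\theta_0\in\cI$. Then $\E|\delta\cdot\dot e_0|^s=\infty$ for all $s>0$ and all $\delta\notin\R v$.
\end{Cor}
\begin{proof}
The sequence $\delta\cdot\dot e_t$ is stationary, predictable, and solves \eqref{err} with $\theta=\theta_0$. Conditioning on $\cF_0$, we get
$$
(N+1)\E|\delta\cdot\dot e_0|^s\ge\P(Z_0\in G)\,e^{sN^2-C_1N}\dist(\delta,\R v)^s
$$
for all $N\ge N_0$. Let $N\to\infty$.
\end{proof}

\subsection{The rate of convergence}

Put $\Delta(\theta)=\dist(\theta,\theta_0+\R v)$.

\begin{Theo}\label{th:rate}
Under the assumptions of Theorem \ref{th:sc} there is a constant $\kappa_0>0$ such that
$$
\Delta(\hat\theta_n)\le\exp(-\kappa_0\log^2n)\qquad\mbox{eventually}.
$$
If $\Theta$ lies in an affine subspace that does not contain the line $\theta_0+\R v$, the same bound holds for $|\hat\theta_n-\theta_0|$, with a smaller constant.
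\end{Theo}
\begin{proof}
Shrink the ball $V$ of Proposition \ref{pr:amp} so that $V\subset\cI$ and $|v(\theta)|\ge|v|/2$ on $V$. From now on $T_t$ and $\Lambda_t$ refer to $V$. We first note that
\begin{equation}\label{comp}
\Delta(\theta)\le C\dist(\theta-\theta_0,\R v(\theta)),\qquad\theta\in V.
\end{equation}
To see this, write $\theta-\theta_0=mv(\theta)+u$ with $u$ orthogonal to $v(\theta)$. Then $m$ is bounded. The vector $v(\theta)-v$ is a linear function of $(c'-c,b'-b)$, and these are coordinates of $u$. So $|\theta-\theta_0-mv|\le C|u|$, which proves \eqref{comp}.\\

Let $V_n\subset V$ be a deterministic set of at most $\exp(C\log^3n)$ points such that every $\theta\in V$ is within $\exp(-\log^3n)$ of some $\tilde\theta\in V_n$. By \eqref{max} and \eqref{lip}, eventually
\begin{equation}\label{grid}
\sup_{\theta\in V}\max_{1\le t\le n}|d_t(\theta)-d_t(\tilde\theta)|\le\exp(C\log^2n-\log^3n).
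\end{equation}

Let $N=\lfloor(\log n)/(2C_1)\rfloor$ and $J=\lfloor n/\log^2n\rfloor$. Let $\tau_1$ be the first $t\ge1$ with $Z_t\in G$, and let $\tau_{i+1}$ be the first $t\ge\tau_i+N$ with $Z_t\in G$. Every visit to $G$ at a positive time lies in one of the intervals $[\tau_i,\tau_i+N)$. By the ergodic theorem there are eventually at least $\kappa n$ visits before time $n-N$. Hence $\tau_J+N\le n$ eventually.

Fix $\theta\in V_n$ and consider the events
$$
\Big\{\max_{0\le t\le N}|d_{\tau_i+t}(\theta)|\ge e^{N^2}\dist(\theta-\theta_0,\R v(\theta))\Big\},\qquad 1\le i\le J.
$$
The $i$th event belongs to $\cF_{\tau_i+N}$. The innovations after $\tau_i$ are iid and independent of $\cF_{\tau_i}$, so by Proposition \ref{pr:amp} its conditional probability given $\cF_{\tau_i}$ is at least $n^{-1/2}$. The probability that none of the $J$ events occurs is thus at most $(1-n^{-1/2})^J\le\exp(-n^{1/3})$ for large $n$. A union bound, the Borel--Cantelli lemma and \eqref{comp} show that eventually
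$$
\Delta(\theta)\le Ce^{-N^2}\max_{1\le t\le n}|d_t(\theta)|\qquad\mbox{for all }\theta\in V_n.
$$

By Theorem \ref{th:sc}, $\hat\theta_n\in V$ eventually. Since $S_n(\hat\theta_n)\le S_n(\theta_0)$, \eqref{S0} gives $\max_{t\le n}|d_t(\hat\theta_n)|\le C\sqrt n$ eventually. The function $\Delta$ is $1$-Lipschitz, so \eqref{grid} yields
$$
\Delta(\hat\theta_n)\le C\sqrt n\,e^{-N^2}+\exp(-\log^3n)\qquad\mbox{eventually}.
$$
This proves the first assertion. On an affine subspace through $\theta_0$ that does not contain the line we have $|\theta-\theta_0|\le C\Delta(\theta)$, and the second assertion follows.
\end{proof}

\subsection{A lower bound for all estimators}

Let $P_\theta^n$ be the law of $n$ consecutive values of the stationary solution with parameter $\theta$, the law of the innovations being fixed.

\begin{Theo}\label{th:low}
Assume that the innovations are $\mathcal N(0,\sigma^2)$, that {\bf (ST)} holds and that $\theta_0\in\cI$. There is a constant $C_2$ such that, if $|\theta_n-\theta_0|\le\exp(-C_2\log^2n)$, the total variation distance between $P_{\theta_n}^n$ and $P_{\theta_0}^n$ tends to $0$.
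\end{Theo}
\begin{proof}
Lemma \ref{lem:cont} for $(B_t)$ and the ergodic theorem show that {\bf (ST)} holds on a ball centered at $\theta_0$, and that the series \eqref{series} converges uniformly on it. Let $Z_0^n$ be the stationary state built from $(\ve_t)_{t\le0}$ with the parameter $\theta_n$. Then $Z_0^n\to Z_0$ a.s.

Let $(X_t)$ be the solution for $\theta_0$. Denote by $\ve_t+d_t^n$ the residuals computed from $X_1,\ldots,X_n$ with the parameter $\theta_n$ and the initial state $Z_0^n$. Given the initial state, the map from the innovations to the observations is a triangular bijection with Jacobian $1$. So the likelihood ratio of $((\ve_t)_{t\le0},X_1,\ldots,X_n)$ for $\theta_n$ against $\theta_0$ is
$$
R_n=\exp\Big(-\frac1{2\sigma^2}\sum_{t=1}^n\big(2\ve_td_t^n+(d_t^n)^2\big)\Big).
$$
We have $d_t^n=0$ for $t\le0$ and $d_t^n\to0$ a.s. for $1\le t\le p$. For $t>p$ the sequence $d_t^n$ solves \eqref{err} with $\theta=\theta_n$ and $\delta=\theta_n-\theta_0$. Apply Proposition \ref{pr:ci} to a ball centered at $\theta_0$. We obtain
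$$
|d_t^n|\le o(1)\,T_te^{-\gamma t}+|\theta_n-\theta_0|\,T_t\sum_{j\ge0}e^{-\gamma j}|W_{t-j}|,\qquad t\ge1,
$$
where $o(1)$ does not depend on $t$ and tends to $0$ a.s. By \eqref{max}, $\sum_{t\le n}(1+|\ve_t|)|d_t^n|\to0$ a.s. if $C_2$ is large enough. Then $R_n\to1$ a.s. As $\E R_n=1$, Scheff\'e's lemma gives $\E|R_n-1|\to0$.
\end{proof}

Take $\theta_n$ at distance $\exp(-C_2\log^2n)$ from $\theta_0$ along any coordinate axis. Then every estimator of this coordinate errs by at least half this distance with probability at least $1/2-o(1)$, under $\theta_0$ or under $\theta_n$. In this sense the order $\log^2n$ in Theorem \ref{th:rate} is optimal. We do not determine the best constants $\kappa_0$ and $C_2$. The constant $\kappa_0$ given by our proof can be very small, and we make no claim about moderate sample sizes.

\section{The limit law of the LSE}\label{sec:lim}

It remains to describe the LSE along $v$ when the parameter is free in this direction. We assume
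\begin{description}
\item[(FR)] There is $m_0>0$ such that $\theta+mv(\theta)\in\Theta$ whenever $\theta\in\Theta$, $|\theta-\theta_0|\le m_0$ and $|m|\le m_0$.
\end{description}
This holds if $\theta_0$ is interior to $\Theta$. It also holds in the model \eqref{simple} if $\Theta$ is a neighborhood of the true value in the space of the three parameters $(\mu,a,b)$.

\begin{Theo}\label{th:lim}
Suppose that the assumptions of Theorem \ref{th:sc} and {\bf (FR)} hold, and that $\ve_0$ has moments of all orders. Then
$$
\sqrt n(\hat\theta_n-\theta_0)=-\Big(\frac1{\sqrt n}\sum_{t=1}^n\ve_t\Big)v+o_\P(1)\xrightarrow{d}\mathcal N(0,\sigma^2vv^T).
$$
Moreover $S_n(\hat\theta_n)=\sum_{t\le n}\ve_t^2+O(n^\eta)$ a.s. for every $\eta>0$.
\end{Theo}
\begin{proof}
We keep the notation of the proof of Theorem \ref{th:rate}. We first show that a.s.
\begin{enumerate}
\item[(a)] $\sum_{t\le n}d_t(\hat\theta_n)=-\sum_{t\le n}\ve_t+O(1)$,
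\item[(b)] $\sum_{t\le n}d_t(\hat\theta_n)^2=O(n^\eta)$ for every $\eta>0$.
\end{enumerate}

The coefficients $Y_{t,j}$ do not change along the line $\theta+\R v(\theta)$. By \eqref{const} and linearity,
\begin{equation}\label{line}
\hat e_t(\theta+mv(\theta))=\hat e_t(\theta)+m\varphi_t(\theta),\qquad\varphi_t(\theta)=1-(\Phi_{t,0}(\theta)\one)_1,
\end{equation}
where $\one=(1,\ldots,1)^T$. We have $\|\varphi_t-1\|_V\le CT_te^{-\gamma t}$. By {\bf (FR)} and Theorem \ref{th:sc}, the function $m\mapsto S_n(\hat\theta_n+mv(\hat\theta_n))$ eventually has a local minimum at $0$. Thus $\sum_{t\le n}\hat e_t(\hat\theta_n)\varphi_t(\hat\theta_n)=0$, and
$$
\Big|\sum_{t=1}^n\hat e_t(\hat\theta_n)\Big|\le C\sum_{t\ge1}\Lambda_tT_te^{-\gamma t}<\infty.
$$
This is (a).\\

For (b) we use a standard exponential supermartingale, see \cite{Del}. Fix $\theta\in V_n$ and $\lambda>0$, and write $d_t=d_t(\theta)$. The inequality $e^{x-x^2/2}\le1+x+x^2/2$ holds for all real $x$. Since $d_t$ is predictable, it implies
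$$
\E\exp\Big(-\lambda\sum_{t=1}^n\ve_td_t-\frac{\lambda^2}2\sum_{t=1}^n(\ve_t^2+\sigma^2)d_t^2\Big)\le1.
$$
Take $\lambda=n^{-\eta/2}$. By Markov's inequality, a union bound and the Borel--Cantelli lemma, the exponent is eventually at most $\log^4n$ for all $\theta\in V_n$. The moment assumption gives $\lambda\max_{t\le n}(\ve_t^2+\sigma^2)\le1/2$ eventually. Hence
$$
S_n(\theta)-\sum_{t=1}^n\ve_t^2=\sum_{t=1}^n\big(d_t(\theta)^2+2\ve_td_t(\theta)\big)\ge\frac12\sum_{t=1}^nd_t(\theta)^2-2n^{\eta/2}\log^4n.
$$
By \eqref{max}, \eqref{lip} and \eqref{grid}, this inequality extends to all $\theta\in V$ up to a uniform error $o(1)$. At $\theta=\hat\theta_n$ the left side is bounded above, by \eqref{S0}. This proves (b) and the last assertion of the theorem.\\

Let $\theta_n^*=\theta_0+\hat m_nv$ be the orthogonal projection of $\hat\theta_n$ on the line $\theta_0+\R v$. It eventually belongs to $V$, and $\hat m_n\to0$ a.s. Let $I_n$ be the set of times $1\le t\le n$ such that $\Lambda_t\le\exp(\frac12\kappa_0\log^2n)$. Since $(\Lambda_t)\in\cK$, there is $\kappa_1\in(0,1)$ such that $n-\#I_n=O_\P(n^{1-\kappa_1})$. For $t\in I_n$, Theorem \ref{th:rate} and \eqref{lip} give
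$$
|d_t(\hat\theta_n)-d_t(\theta_n^*)|\le\exp(-\tfrac12\kappa_0\log^2n),
$$
while $d_t(\theta_n^*)=d_t(\theta_0)+\hat m_n\varphi_t(\theta_0)$ by \eqref{line}. Using \eqref{max} and \eqref{S0}, we obtain
$$
\sum_{t\in I_n}d_t(\hat\theta_n)=\hat m_n\,\#I_n+O(1)\qquad\mbox{a.s.}
$$
By the Cauchy--Schwarz inequality and (b) with $\eta<\kappa_1$, the sum over the other times is $O_\P(n^{(1-\kappa_1+\eta)/2})=o_\P(\sqrt n)$. Together with (a), this gives $\sqrt n\,\hat m_n=-n^{-1/2}\sum_{t\le n}\ve_t+o_\P(1)$. We conclude by Theorem \ref{th:rate} and the central limit theorem.
\end{proof}

For instance, consider \eqref{simple} with $b\ne0$, and assume {\bf (IN)}, {\bf (ST)} and that $\Theta\subset\cI$ is a compact neighborhood of the true value. If $\mu$ is known, then $\hat a_n-a$ and $\hat b_n-b$ are $O(\exp(-\kappa\log^2n))$ a.s. This covers the models of \cite{PT,Liu}. If $\mu$ is estimated, the same bound holds for $\hat b_n-b$ and for $\hat a_n-a-b(\hat\mu_n-\mu)$. With moments of all orders, $\sqrt n(\hat\mu_n-\mu)\xrightarrow{d}\mathcal N(0,\sigma^2)$.\\

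Our results do not cover bounded innovations, for which Liu's theorem \cite{Liu} shows that the classical behavior can occur. Nor do they cover the null set where {\bf (MIN)} fails, and the condition $b_{kl}\ne0$ cannot simply be dropped. In an invertible model of the form
$$
X_t=aX_{t-1}+\ve_t+b(X_{t-3}\ve_{t-1}-X_{t-2}\ve_{t-2}),
$$
we have $k=2$, $l=1$ and $b_{21}=0$. Replacing $a$ by $a-m$ gives the stationary residual $\ve_t+mX_{t-1}$, so the conclusion of Corollary \ref{cor:inf} fails in the direction of $a$.

\section{Proofs of the technical results}\label{sec:pr}

\subsection{Proof of Proposition \ref{pr:ci}}\label{sec:pr1}

By compactness it is enough to treat a ball $V$ given by Lemma \ref{lem:cont}, with its constants $r$ and $K$. For $\nu\ge0$ put
$$
\xi_\nu=\max\{\log\|\Phi_{-\nu r,-(\nu+1)r}\|_V,-K\}=\Psi(\bX_\nu),\qquad\bX_\nu=(X_{-\nu r-i})_{1\le i<r+p}.
$$
The function $\Psi$ is continuous, $-K\le\Psi(x)\le C\log(2+|x|)$, and $\E\xi_0<0$. By \eqref{series} and \eqref{mom}, $\bX_\nu=\sum_j\bX_{\nu,j}$ with $\E|\bX_{\nu,j}|^s\le C\varrho^j$. There is an integer $C_0$ such that, for every $L\ge1$, the families $(\bX_{\nu,j})_{j\le L}$ are independent when $\nu$ runs over a residue class modulo $C_0L$.\\

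\emph{Decomposition into scales.} Below, $L$, $L_0$ and $L_*$ are powers of $2$. Put $\varrho_1=\varrho^{1/(2s)}$. Let $E_{\nu,L}$ be the event that $|\bX_{\nu,j}|>e^L$ for some $j\le L$, or that $|\bX_{\nu,j}|>\varrho_1^j$ for some $j\in(L/2,L]$. Markov's inequality gives $\P(E_{\nu,L})\le Ce^{-\kappa_2L}$ for some $\kappa_2>0$. Define
$$
\xi_\nu'=\sup\Big\{\Psi(x):\ \Big|x-\sum_{j\le L_0}\bX_{\nu,j}\Big|\le\sum_{j>L_0}\varrho_1^j\Big\}.
$$
These variables lie between $-K$ and $C\log(C+\sum_j|\bX_{\nu,j}|)$. So they have a finite exponential moment, and $\E\xi_0'\to\E\xi_0$ as $L_0\to\infty$.

If no event $E_{\nu,L}$ with $L>L_0$ occurs, then $\xi_\nu\le\xi_\nu'$. Otherwise there is a.s. a largest such $L$. Then $E_{\nu,2L},E_{\nu,4L},\ldots$ fail, and $|\bX_\nu|\le(2L+1)e^{2L}+C$. In all cases
\begin{equation}\label{scales}
\xi_\nu\le\xi_\nu'+C_3\sum_{L>L_0}L\,1_{E_{\nu,L}},
\end{equation}
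where $C_3$ does not depend on $L_0$.\\

\emph{Exponential moments.} If the $\zeta_\nu$ are identically distributed, and independent along each residue class modulo $J$, then H\"older's inequality gives
\begin{equation}\label{hol}
\log\E\exp\Big(\sum_{\nu<m}\zeta_\nu\Big)\le\frac mJ\log\E e^{J\zeta_0}.
\end{equation}
Let $L_*>L_0$ and $\lambda=\kappa_2/(8C_0C_3L_*)$. Let $\Sigma_m$ be the sum over $\nu<m$ of the right side of \eqref{scales}, with the scales restricted to $L\le L_*$. Apply H\"older's inequality with exponent $2$ for the $\xi_\nu'$ and exponent $4L_*/L$ for the scale $L$. The reciprocals of these exponents sum to at most $1$. Then apply \eqref{hol} with $J=C_0L_0$ and $J=C_0L$ respectively. We get
\begin{align*}
\log\E e^{\lambda\Sigma_m}&\le\frac m{2C_0L_0}\log\E e^{2\lambda C_0L_0\xi_0'}+\frac m{4C_0L_*}\sum_{L_0<L\le L_*}\log\E\exp\Big(\frac{\kappa_2L}2\,1_{E_{0,L}}\Big)\\
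&\le\lambda m\Big(\E\xi_0'+o(1)+C\sum_{L>L_0}e^{-\kappa_2L/2}\Big).
\end{align*}
Here $C$ does not depend on $L_0$, and $o(1)\to0$ as $L_*\to\infty$ for fixed $L_0$. Fix $L_0$ large enough. Then there is $\beta>0$ such that $\log\E e^{\lambda\Sigma_m}\le-2\beta\lambda m$ for all $m$ and all large $L_*$. Consequently
$$
\P\Big(\beta m+\sum_{\nu<m}\xi_\nu>x\Big)\le e^{-\lambda(x+\beta m)}+Cme^{-\kappa_2L_*}.
$$
For large $x$, take $L_*$ between $\sqrt{x+m}$ and $2\sqrt{x+m}$, and sum over $m\ge1$. We find that $T'=\sup_{m\ge0}\exp(\beta m+\sum_{\nu<m}\xi_\nu)$ satisfies $\P(T'>e^x)\le Ce^{-\kappa\sqrt x}$.\\

Finally, $U_t=\prod_{j=0}^{r-1}(1+\|A_{t-j}\|_V)$ defines a sequence in $\cK$. For $0\le i<r$ we have $\|\Phi_{0,-mr-i}\|_V\le T'e^{-\beta m}U_{-mr}$. With $\gamma=\beta/(2r)$ this gives $T_0\le e^\beta T'\sum_{m\ge0}e^{-\beta m/2}U_{-mr}$. The proposition follows from the stability properties of $\cK$.\qed

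\subsection{Proof of Lemma \ref{lem:rel}}\label{sec:pr2}

Fix $z$. Let $h=\max(k,l)$, and give the indeterminate $\ve_t$, $t\ge1$, the weight $w_t=h+\min(t,h)$. The weight of a monomial is the sum of the weights of its factors. The weight $\wt P$ of a polynomial $P$ is the largest weight of its monomials, with $\wt0=-\infty$. The top part of $P$ is the sum of its terms of weight $\wt P$. Since $h<w_t\le2h$,
$$
P\mbox{ is affine if and only if }\wt P\le2h.
$$
We order the monomials by weight, and break ties lexicographically with later indeterminates larger. This order is compatible with multiplication. Let $x_t$, $X_t^*$ and $m_t$ be the weight, the top part and the leading monomial of $X_t$.

\begin{lem}\label{lem:top}
Assume $b_{kl}\ne0$. The sequence $(x_t)_{t\ge1}$ is strictly increasing. For $1\le t\le h$ we have $x_t=w_t$ and $X_t^*=m_t=\ve_t$. For $t>h$ we have
$$
x_t=x_{t-k}+w_{t-l},\qquad X_t^*=\lambda_tX_{t-k}^*,\qquad m_t=\ve_{t-l}m_{t-k},
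$$
where $\lambda_t$ is the sum of the terms $b_{kj}\ve_{t-j}$ with $l\le j<t$, $j\le q$ and $w_{t-j}=w_{t-l}$. None of these objects depends on $z$.
\end{lem}
\begin{proof}
For $t\le h$, one factor of each product $X_{t-i}\ve_{t-j}$ in \eqref{model} is a constant. So $X_t-\ve_t$ is an affine function of $\ve_1,\ldots,\ve_{t-1}$, which have smaller weights than $\ve_t$. For $t>h$ we argue by induction. The products with $i=k$ have the top part $\lambda_tX_{t-k}^*$, of weight $x_{t-k}+w_{t-l}$. The products with $i>k$ have smaller weight. The linear terms have weight at most $x_{t-1}$. Finally $x_{t-1}<x_{t-k}+w_{t-l}$. This follows from $x_h=2h$ if $t=h+1$, and from $x_{t-1}=x_{t-1-k}+w_{t-1-l}$ otherwise.
\end{proof}

We also need an elementary fact on power series.

\begin{lem}\label{lem:bez}
Let $\pi_1,\ldots,\pi_s$ be polynomials in one variable with no common complex root and with maximal degree $p\ge1$. The following holds for all large $R$. If $F$ is a formal power series and the coefficients of degrees $p,\ldots,R$ of every $\pi_iF$ vanish, then $F\equiv0$ modulo $z^{R+1}$.
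\end{lem}
\begin{proof}
Choose polynomials $Q_i$ with $\sum_iQ_i\pi_i=1$. Modulo $z^{R+1}$ we have $\pi_iF\equiv P_i$ with $\deg P_i<p$, and so $F\equiv F_0:=\sum_iQ_iP_i$. If $R\ge2p+\max_i\deg Q_i$, the congruences $\pi_iF_0\equiv P_i$ are equalities. Taking $\pi_i$ of degree $p$ gives $F_0=0$.
\end{proof}

We now prove Lemma \ref{lem:rel} by reduction of leading monomials, as in the theory of Gr\"obner bases \cite{CLO}. Call a relation any family of affine polynomials $(\beta_u)_{0\le u<t}$ such that $\beta_0+\sum_{u=1}^{t-1}\beta_uX_u=0$. For $p+q<u<t$, the model itself provides the relation
$$
\mathcal R_u:\qquad X_u-\sum_{i=1}^p\Big(a_i+\sum_jb_{ij}\ve_{u-j}\Big)X_{u-i}-\Big(\mu+\ve_u+\sum_jc_j\ve_{u-j}\Big)=0.
$$
The height of a nonzero relation is the largest of the leading monomials of its terms $\beta_uX_u$, $u\ge1$. Put $u_0=p+q+h+k+l$ and $u_1=x_{u_0}+2h$.

Suppose that the height has weight larger than $u_1$. It must cancel, and $\beta_0$ and the terms with $u\le u_0$ have smaller weight. So it is attained at two indices $u>u'>u_0$, and $m_u\omega=m_{u'}\omega'$, where each of $\omega$, $\omega'$ is $1$ or an indeterminate. By Lemma \ref{lem:top}, both $\ve_{u-l}$ and $\ve_{u-l-k}$ divide $m_u$, so one of them divides $m_{u'}$. Their indices exceed $h$, and every index larger than $h$ that appears in $m_{u'}$ is congruent to $u'-l$ modulo $k$. Hence $u\equiv u'$ modulo $k$, and $m_u/m_{u'}$ is a product of $(u-u')/k$ indeterminates. This forces $u'=u-k$ and $\omega=1$. Thus the height is attained exactly twice, it equals $m_u$, and $\beta_u$ is a constant.

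Subtract $\beta_u\mathcal R_u$ from the relation. The only terms of $\mathcal R_u$ that reach $m_u$ are those of indices $u$ and $u-k$, and the term of index $u$ disappears. The old height can now be attained at most once, hence not at all. So the height strictly decreases.

Only finitely many monomials are involved, so this process stops. We are left with a relation whose coefficients vanish for $u>u_1$, because $x_u\ge u$. Therefore there are constants $\chi_u$, equal to zero for $u\ge t$, such that the coefficients of the original relation satisfy
\begin{equation}\label{red}
\beta_u=\chi_u-\sum_{i=1}^p\chi_{u+i}\Big(a_i+\sum_jb_{ij}\ve_{u+i-j}\Big),\qquad u_1<u<t.
\end{equation}

For the relation in Lemma \ref{lem:rel} we have $\beta_u=0$ when $1\le u<t-p$. Put $F(z)=\sum_{r=0}^{t-2}\chi_{t-1-r}z^r$ and $R=t-2-u_1$. In \eqref{red} with $u=t-1-r$, the constant term is the coefficient of $z^r$ in $aF$, and the coefficient of $\ve_{u+\nu}$ is that of $z^r$ in $-b^{(\nu)}F$. These coefficients thus vanish for $p\le r\le R$. If $t$ is large, {\bf (MIN)} and Lemma \ref{lem:bez} give $\chi_u=0$ for all $u>u_1$. By \eqref{red}, $\alpha_1=\cdots=\alpha_p=0$, and then $\alpha_0=0$.\qed

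\subsection{Proof of Proposition \ref{pr:amp}}\label{sec:pr3}

Write $y=(d_0,\ldots,d_{1-q},\delta)\in\R^{q+D}$. For fixed $(\theta,z,y)$, the solution $d_t$ of \eqref{err} is a polynomial in $\ve_1,\ldots,\ve_{t-1}$. Its coefficients are linear in $y$ and continuous in $(\theta,z,y)$.

Call $z$ regular if $Y_{t,q}(\theta_0)$ is a nonzero polynomial for every $t\ge1$. If $b_{iq}=0$ for all $i$, then $c_q\ne0$ by {\bf (MIN)}, and every $z$ is regular. Otherwise let $i_0$ be the first $i$ with $b_{iq}\ne0$. For $t>i_0$ the polynomial $Y_{t,q}(\theta_0)$ has weight $x_{t-i_0}$, so it is nonzero. For $t\le i_0$ it is an affine function of $z$. This function is a.s. nonzero at $z=Z_0$, because $X_{t-i_0}$ has a conditional density given $\cF_{t-i_0-1}$. So the regular states form an open set of full probability. We take for $G$ a compact subset of it with $\P(Z_0\in G)>0$.\\

The proof has four steps. We show that an error that is not constant becomes nonlinear, and that its weight then grows quadratically. We next bound one of its leading coefficients from below, and finally convert this bound into a probability.

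\begin{lem}\label{lem:aff}
Let $\theta=\theta_0$ and let $z$ be regular. If $d_t$ is affine for every $t\ge1$, then $y$ is a multiple of $(\one,v)$.
\end{lem}
\begin{proof}
Write $\delta=(\delta^\mu,\delta^a,\delta^c,\delta^b)$ and $c_0=1$. The equation \eqref{err} has the form considered in Lemma \ref{lem:rel}. Hence, for $t\ge t_1$ and $1\le i\le p$,
\begin{equation}\label{split}
\sum_{j=0}^qc_jd_{t-j}+\delta^\mu+\sum_j\delta_j^c\ve_{t-j}=0,\qquad\sum_jb_{ij}d_{t-j}+\delta_i^a+\sum_j\delta_{ij}^b\ve_{t-j}=0.
\end{equation}
Let $f_r$ be the coefficient of $\ve_{t_1}$ in $d_{t_1+r}$. It vanishes for $r\le0$. Put $F(z)=\sum_{r\ge1}f_rz^{r-1}$. Taking the coefficient of $\ve_{t_1}$ in \eqref{split}, we get
$$
cF=-\sum_j\delta_j^cz^{j-1},\qquad b_iF=-\sum_j\delta_{ij}^bz^{j-1}.
$$
These polynomials have degree less than $q$. By {\bf (MIN)} and Lemma \ref{lem:bez}, $F=0$. So $\delta^c=0$ and $\delta^b=0$.

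Now apply to \eqref{split} a B\'ezout identity for $c,b_1,\ldots,b_p$, evaluated at the backshift operator. It shows that $d_t$ equals a constant $m$ for all large $t$. Then \eqref{split} gives $\delta^\mu=-c(1)m$ and $\delta_i^a=-b_i(1)m$, that is, $\delta=mv$. By \eqref{const}, the sequence $d_t-m$ solves \eqref{err} with $\delta=0$, and it vanishes for large $t$. As $Y_{t,q}(\theta_0)\ne0$ for $t\ge1$, backward induction gives $d_t=m$ for all $t\ge1-q$.
\end{proof}

\emph{Growth of the weight.} Define $g_t=0$ for $t\le h$ and $g_t=g_{t-l}+x_{t-k}$ for $t>h$. Since $(x_t)$ is a strictly increasing sequence of positive integers, induction gives
\begin{equation}\label{g}
g_t-g_{t-1}\ge(t-h)/l,\qquad g_t\ge(t-h)^2/(2l),\qquad t>h.
\end{equation}
As in Lemma \ref{lem:top}, $d_t$ is affine for $t\le h$. For $t>h$, the terms of \eqref{err} satisfy the following.
\begin{enumerate}
\item[(i)] $Y_{t,j}(\theta)$ is a constant for $j<l$, and has weight at most $x_{t-k}$ for $j\ge l$.
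\item[(ii)] The part of weight $x_{t-k}$ of $Y_{t,l}(\theta)$ is $b_{kl}'X_{t-k}^*$.
\item[(iii)] $\wt(\delta\cdot W_t)\le x_t\le x_{t-k}+2h$.
\end{enumerate}
By induction, for all $(\theta,z,y)$ and all $t$,
\begin{equation}\label{up}
\wt d_t\le g_t+2h.
\end{equation}

\begin{lem}\label{lem:rec}
Let $\theta=\theta_0$. If some $d_t$ is not affine, there is an integer $H\ge0$ such that $\wt d_s\ge g_s-H$ for infinitely many $s$.
\end{lem}
\begin{proof}
Call $s$ a record if $\wt d_s>2h$ and $\wt d_s>\wt d_u$ for all $u<s$. The first time at which $d_t$ is not affine is a record, and every record is larger than $h$. Let $s$ be a record, and consider \eqref{err} at time $t=s+l$. By (ii), the term $Y_{t,l}d_s$ has weight $x_{t-k}+\wt d_s$. By (i) and (iii), the terms with $j>l$ and the term $\delta\cdot W_t$ have smaller weight. The coefficients $Y_{t,j}$ with $j<l$ are constants. So one of $d_{s+1},\ldots,d_{s+l}$ has weight at least
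$$
x_{s+l-k}+\wt d_s=g_{s+l}-g_s+\wt d_s.
$$
The first index $s'$ with this property is a record. Since $g_{s'}\le g_{s+l}$, it satisfies $\wt d_{s'}-g_{s'}\ge\wt d_s-g_s$. We conclude by iteration.
\end{proof}

Let $H$ be given. By (i), (iii), \eqref{g} and \eqref{up}, there is $s_H>h$ such that
$$
\wt(d_t+Y_{t,l}(\theta)d_{t-l})<g_t-H\qquad\mbox{for all }t>s_H\mbox{ and all }(\theta,z,y).
$$
Indeed, the omitted terms have weights at most $g_{t-1}+2h$ for $j<l$, at most $g_t-(g_{t-l}-g_{t-l-1})+2h$ for $j>l$, and at most $g_t-g_{t-l}+2h$ for $\delta\cdot W_t$. Iterating, we obtain for $s\ge s_H$ and $t=s+rl$ that
\begin{equation}\label{auto}
\wt(d_t-\Pi_{s,t}d_s)<g_t-H,\qquad\Pi_{s,t}=\prod_{\nu=1}^r\big(-Y_{s+\nu l,l}(\theta)\big).
\end{equation}

\emph{A large coefficient.} Let $\mathbb S=\{y:d_0=0,\ |y|=1\}$. We once more pass from a pointwise statement to a uniform one by continuity and compactness. Fix $(z_0,y_0)\in G\times\mathbb S$. The vector $y_0$ is not a multiple of $(\one,v)$. By Lemmas \ref{lem:aff} and \ref{lem:rec}, there are $H$ and $s\ge s_H$ such that $\wt d_s\ge g_s-H$ at the point $(\theta_0,z_0,y_0)$.

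Choose $u_1,\ldots,u_s\in[-1,1]$ at which the top part of this $d_s$ and the polynomials $X_1^*,\ldots,X_{s+l}^*$ do not vanish. This is possible because they are nonzero polynomials in $\ve_1,\ldots,\ve_s$. For $t>s$ choose $u_t=\pm1$ successively, in such a way that $|\lambda_{t+l}(u)|\ge|b_{kl}|$. This is possible because $\lambda_{t+l}-b_{kl}\ve_t$ involves only earlier indeterminates. By Lemma \ref{lem:top}, $|X_t^*(u)|\ge C^{-t}$ for all $t\ge1$.

Substitute $\ve_t=u_t\tau^{w_t}$ for $t\ge1$, so that all our polynomials become polynomials in $\tau$. By \eqref{model}, the sum of the moduli of the coefficients of $X_t$ is at most $C^t$, uniformly in $z\in G$. Let $\theta$ stay in a ball centered at $\theta_0$ on which $|b_{kl}'|\ge|b_{kl}|/2$. By (ii), $\Pi_{s,t}$ has degree exactly $g_t-g_s$ in $\tau$. Its leading coefficient has modulus at least $C^{-t^2}$, and all its coefficients have modulus at most $C^{t^2}$.

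Let $\mathbf d_t$ be the vector of the coefficients of $\tau^j$ in $d_t$, for $g_t-H\le j\le g_t+2h$. By \eqref{up} and \eqref{auto}, $\mathbf d_t$ is the image of $\mathbf d_s$ under a triangular matrix of the fixed order $H+2h+1$. The entries of this matrix are coefficients of $\Pi_{s,t}$, and its diagonal entries equal the leading one. Cramer's rule gives
$$
|\mathbf d_t|\ge C^{-t^2}|\mathbf d_s|,\qquad t=s+l,\ s+2l,\ldots
$$
The vector $\mathbf d_s$ is continuous in $(\theta,z,y)$ and is nonzero at $(\theta_0,z_0,y_0)$. So $|\mathbf d_s|$ is bounded below on a neighborhood of this point.

Cover the compact set $\{\theta_0\}\times G\times\mathbb S$ by finitely many such neighborhoods, and use \eqref{g}. We obtain a ball $V$ centered at $\theta_0$ and constants $C_4,N_0$ with the following property. For all $N\ge N_0$ and $(\theta,z,y)\in V\times G\times\mathbb S$, there are $t\in(N-l,N]$, $u\in[-1,1]^t$ and $j\ge N^2/(4l)$ such that the coefficient of $\tau^j$ in $d_t(u_1\tau^{w_1},\ldots,u_t\tau^{w_t})$ has modulus at least $C_4^{-N^2}$.

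Let $\rho\ge1$ and $M=\rho^{2h}$. Cauchy's inequality on the circle $|\tau|=\rho$ provides a point $\zeta\in\mathbb C^t$ such that
\begin{equation}\label{point}
\max_i|\zeta_i|\le M,\qquad|d_t(\zeta)|\ge\big(\rho^{1/(4l)}/C_4\big)^{N^2}.
\end{equation}

\emph{From one point to a probability.} We use a classical estimate of Remez--Cartan type, and include its short proof.

\begin{lem}\label{lem:rem}
Let $\pi$ be a complex polynomial of degree at most $m$, and let $|\zeta|\le M$. The set of $x\in[-M,M]$ such that $|\pi(x)|\ge(3e)^{-2m}|\pi(\zeta)|$ has Lebesgue measure at least $M$.
\end{lem}
\begin{proof}
We may assume that $M=1$ and $\pi(\zeta)\ne0$. Let $x$ be uniform on $[-1,1]$, and let $\alpha$ be a root of $\pi$. If $|\alpha|\ge2$, then $|\zeta-\alpha|/|x-\alpha|\le3$. If $|\alpha|<2$, this ratio is at most $3/|x-\alpha|$, which is at least $1$, and $\E[-\log|x-\alpha|]\le\E[-\log|x|]=1$. In both cases $\E\log^+(|\zeta-\alpha|/|x-\alpha|)\le\log(3e)$. Sum over the roots and apply Markov's inequality.
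\end{proof}

The degree of $X_t$ in a single indeterminate $\ve_i$ is at most $q+1$. Indeed, it equals $1$ at $t=i$, and it can increase, by one, only at the times $i+1,\ldots,i+q$. By \eqref{err}, the degree of $d_t$ in each indeterminate is thus at most $(q+2)N$ for $t\le N$.

Replace $\zeta_1,\ldots,\zeta_t$ one at a time by the random innovations $\ve_1,\ldots,\ve_t$. At step $i$, apply Lemma \ref{lem:rem} to $x\mapsto d_t(\ve_1,\ldots,\ve_{i-1},x,\zeta_{i+1},\ldots,\zeta_t)$, conditionally on the earlier innovations. With $e^{-C_1}=M\inf_{[-M,M]}f$, which lies in $(0,1)$ by {\bf (IN)}, we get
$$
\P\Big(|d_t(\ve_1,\ldots,\ve_t)|\ge(3e)^{-2(q+2)N^2}|d_t(\zeta)|\Big)\ge e^{-C_1N}.
$$
The constant $C_4$ does not depend on $\rho$. In view of \eqref{point}, we can fix $\rho$ so large that
\begin{equation}\label{final}
\P\Big(\max_{1\le t\le N}|d_t|\ge2e^{N^2}\Big)\ge e^{-C_1N},\qquad(\theta,z,y)\in V\times G\times\mathbb S,\quad N\ge N_0.
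\end{equation}

Finally let $y$ be arbitrary. By \eqref{const}, the sequence $d_t-d_0$ solves \eqref{err} with the data $\tilde y=y-d_0(\one,v(\theta))$. The first coordinate of $\tilde y$ is zero, and $|\tilde y|\ge\dist(\delta,\R v(\theta))$. If $\tilde y=0$ there is nothing to prove. Otherwise we apply \eqref{final} to $\tilde y/|\tilde y|$, and conclude from $|d_t-d_0|\le2\max(|d_0|,|d_t|)$.\qed

\end{document}
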